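\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ejem}[thm]{Example}
\newtheorem{ejems}[thm]{Examples}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Finite spaces and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

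\begin{abstract}
We extend Serre's criterion of affineness to higher degrees. For $n\geq 2$, a quasi-projective variety in characteristic zero has cohomological dimension at most $n$ if and only if its quasi-coherent modules and their cohomology are those of a finite space of dimension $n$. We also prove that every ringed compact metrizable space of finite dimension has a finite model, which retains all its sheaves of modules. Finally, we characterize covering dimension by means of finite spaces, and by resolutions of condensed abelian groups.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the dimension of the finite spaces that can replace a given geometric object. A \emph{finite space}, in the sense of Sancho de Salas \cite{S}, is a finite poset $X$ with rings $\OO_p$ and compatible flat morphisms $\OO_p\to\OO_q$ for $p\leq q$. Two facts motivate that paper. A suitable finite covering of a quasi-compact and quasi-separated scheme gives a finite space with the same quasi-coherent modules and the same cohomology. A suitable finite covering of a topological space gives a finite space with the same weak homotopy type.

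Let us call $X$ a \emph{model} of a scheme $S$ whenever it has the same quasi-coherent modules and the same cohomology as $S$, whether or not it comes from a covering (Definition \ref{model}). Let $\cd S$ be the cohomological dimension of $S$ for quasi-coherent modules. Every model satisfies $\dim X\geq \cd S$, and Serre's criterion says that this bound is attained when $\cd S=0$. Our first result is the following.

\medskip
\noindent{\bf Theorem 1.} {\sl Let $S$ be a quasi-compact and quasi-separated $\QQ$-scheme with an ample family of line bundles, and let $n\geq 2$. Then $\cd S\leq n$ if and only if $S$ has a model of dimension at most $n$.}
\medskip

The model that we construct has the same underlying poset as the standard model of $\PP^n$. In general its rings are not noetherian. Open coverings cannot achieve this, and they may miss the bound by an arbitrarily large amount (Example \ref{veronese}).

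On the topological side, we ask for a finite space that retains a compact space $T$ itself, and not only its homotopy type. A ringed finite space $X$ over $T$ has, for each $t\in T$, a poset of geometric points over $t$. We call $X\to T$ \emph{uniformly acyclic} if every cycle in these posets bounds a chain whose size is controlled by the size of the cycle (Definition \ref{uniform}).

\medskip
\noindent{\bf Theorem 2.} {\sl Let $T$ be a compact metrizable space and $n\geq 0$. The following are equivalent.
\begin{enumerate}
\item The covering dimension of $T$ is at most $n$.
\item There is a uniformly acyclic map $X\to T$ from a finite space of dimension at most $n$.
\item There is a diagram $(Y_p)$ of profinite sets over $T$, indexed by a finite poset of dimension at most $n$, whose standard complex
\[0\to\bigoplus_{p_0<\dots<p_n}\ZZ[Y_{p_n}]\to\dots\to\bigoplus_{p_0}\ZZ[Y_{p_0}]\to\ZZ[T]\to 0\]
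is an exact sequence of condensed abelian groups.
\end{enumerate}
In this case, for every sheaf of rings $\OO_T$ there is a finite space of dimension $n$ whose category of quasi-coherent modules is equivalent to that of all $\OO_T$-modules, with the same cohomology.}
\medskip

The last assertion applies to compact differentiable manifolds and to compact complex spaces, algebraic or not.

The main point is $(2)\Rightarrow(1)$, and it cannot be deduced from the vanishing of sheaf cohomology. Alexandroff proved that covering dimension equals integral cohomological dimension when the former is finite, and asked whether finiteness is needed. Dranishnikov showed that it is. By the theorem of Edwards and Walsh, his infinite-dimensional example is even the image of a finite-dimensional compactum under a map with \v Cech acyclic fibres (see \cite{D,Wa}). Theorem 2 gives a homological condition that does detect covering dimension.

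Let us indicate the related work. Finite spaces glued along flat monomorphisms are studied in \cite{S,SS}, and diagrams of schemes over finite posets are used for categorical resolutions in \cite{L}. Affine coverings and stratifications give upper bounds for $\cd S$, see \cite{RV}. Theorem 1 is an analogue of the theorem of Eilenberg and Ganea for groups \cite{EG}, which requires $n\geq 3$; a counterexample for $n=2$ is announced in \cite{OA}. Our way of killing cohomology classes is modelled on the Whitehead tower and on the Edwards--Walsh resolution. Descent from profinite sets to compact spaces is basic in the work of Clausen and Scholze, see \cite{Sch,HM}, and Mair \cite{M} considers finite colimits in the ordinary category of condensed sets. The counting in Section \ref{converse} is in the spirit of the point selection theorems of B\'ar\'any and Gromov, see \cite{G}.

Section \ref{prel} reduces the construction of models to a condition on stalks. Section \ref{cubes} produces the affine finite spaces that will be the stalks in Theorem 1, and Section \ref{schemes} proves that theorem. Sections \ref{compact} and \ref{converse} prove Theorem 2 and do not depend on Sections \ref{cubes} and \ref{schemes}. We do not settle Theorem 1 for $n=1$ or in positive characteristic.

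\section{Preliminaries}\label{prel}

\subsection{Finite spaces}

We recall some facts from \cite[\S\S2--3]{S}. Rings are commutative, and our ringed finite spaces are posets, with restrictions $r_{pq}\colon\OO_p\to\OO_q$. The dimension is the greatest length of a chain, and cohomology vanishes above the dimension. A module $M$ is quasi-coherent when all the maps $M_p\otimes_{\OO_p}\OO_q\to M_q$ are bijective. On a finite space, that is, when the $r_{pq}$ are flat, such modules are stable under kernels and cokernels.

A finite space $X$ is \emph{affine with ring $R$} if $\OO$ is acyclic, $\OO(X)=R$, and global sections give an equivalence between quasi-coherent modules and $R$-modules. Every quasi-coherent module is then acyclic.

Put $[n]=\{0,\dots,n\}$ and let $\Delta_n$ be the poset of non-empty subsets of $[n]$. It has dimension $n$. A functor $I\mapsto M_I$ on $\Delta_n$ will be called a \emph{cube}. The minimal neighbourhoods of the singletons cover $\Delta_n$, and their intersections have a minimum. Hence the cohomology of a cube of abelian groups is that of the \v Cech complex
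\[C^j(M)=\bigoplus_{|I|=j+1}M_I .\]

\subsection{Models}

Let $(S,\OO_S)$ be either a scheme or a ringed compact metrizable space. We denote by $\mathbf M(S)$ the category of quasi-coherent modules in the first case, and of all $\OO_S$-modules in the second.

\begin{defn}\label{model} A \emph{model} of $S$ is a finite space $X$, together with an equivalence of tensor categories $\Phi$ from $\mathbf M(S)$ to the quasi-coherent modules on $X$, and natural isomorphisms $H^i(S,\F)\simeq H^i(X,\Phi\F)$.
\end{defn}

\begin{defn} An algebra $\A$ in $\mathbf M(S)$ is \emph{affine} if the $\A$-modules in $\mathbf M(S)$ are acyclic and $\Gamma=\Gamma(S,-)$ is an equivalence from them to the $\Gamma\A$-modules.
\end{defn}

\begin{ejems}\label{affalg} (1) Let $f\colon Y\to S$ be an affine morphism of schemes, with $Y$ affine. Every quasi-coherent algebra over $f_*\OO_Y$ is affine.

(2) Let $f\colon Y\to S$ be a continuous map from a profinite set to a compact space as above. Every $\OO_S$-algebra $\A$ that receives a ring morphism from $f_*\ZZ$ is affine. Indeed, the preimage of an open covering of $S$ is refined by a finite clopen partition of $Y$, so $\A$ has partitions of unity. Thus all $\A$-modules are acyclic and generated by global sections. By compactness $\Gamma$ commutes with direct sums. Hence $\A$ is a small projective generator of its modules.
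\end{ejems}

\begin{prop}\label{criterion} Let $(\A_I)$ be a cube of affine algebras on $S$. Assume that, for every $s\in S$, the cube of stalks $(\A_{I,s})$ is an affine finite space with ring $\OO_{S,s}$. Then $X=(\Delta_n,\Gamma\A_I)$ is a model of $S$.
\end{prop}

\begin{proof} For $I\subset J$, the equivalences $\Gamma$ commute with restriction of scalars, hence with its left adjoint $\A_J\otimes_{\A_I}-$. This functor is exact, as one sees on stalks. So $X$ is a finite space, and its quasi-coherent modules correspond to the cubes $\M$ of $\A$-modules in $\mathbf M(S)$ with $\A_J\otimes_{\A_I}\M_I=\M_J$.

The tensor functor $\F\mapsto\A\otimes\F$ from $\mathbf M(S)$ to these cubes has the right adjoint $\M\mapsto\ker(C^0(\M)\to C^1(\M))$. By hypothesis, the unit and the counit are bijective on stalks, and $C^\bullet(\A\otimes\F)$ is a resolution of $\F$. Its terms are acyclic, so it computes $H^i(S,\F)$.
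\end{proof}

\section{Affine cubes in characteristic zero}\label{cubes}

In this section $n\geq2$. We write $\hat\imath=[n]-\{i\}$, so that the last differential of the \v Cech complex of a cube $A$ is $\delta(f_0,\dots,f_n)=\sum(-1)^if_i$, with $f_i\in A_{\hat\imath}$.

\begin{defn} A cube $A$ of $\QQ$-algebras is \emph{good} if:
\begin{enumerate}
\item[(a)] its restrictions are flat and injective;
\item[(b)] $H^0(A)=\QQ$ and $H^j(A)=0$ for $0<j<n$;
\item[(c)] $\bigcap_iA_{\hat\imath}=\QQ$ inside $A_{[n]}$.
\end{enumerate}
\end{defn}

\begin{ejem}\label{join} For a non-zero $\QQ$-algebra $B$, the cube $A^0_I=B^{\otimes I}$ is good. For (b), note that its augmented \v Cech complex is the tensor product of $n+1$ copies of the injection $\QQ\to B$.
\end{ejem}

Let $A$ be good, let $V=H^n(A)$, and let $b\colon V\to A_{[n]}$ be a linear section of the projection. Take copies $V_0,\dots,V_n$ of $V$, and write $v_i\in V_i$ for the copy of $v\in V$. Define a cube $A'=A[b]$ by $A'_I=A_I$ for $|I|<n$, and
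\begin{equation}\label{step}
A'_{\hat\imath}=A_{\hat\imath}\otimes\Sym V_i,\qquad
A'_{[n]}=\frac{A_{[n]}\otimes\Sym(V_0\oplus\dots\oplus V_n)}{\big(\sum_i(-1)^iv_i-b(v)\ :\ v\in V\big)} .
\end{equation}

\begin{prop}\label{kill} The cube $A'$ is good, and $H^n(A)\to H^n(A')$ is zero.
\end{prop}

\begin{proof} For each $l$, the ring $A'_{[n]}$ is the polynomial ring over $A_{[n]}$ on the $V_i$ with $i\neq l$. This gives (a). Given $i\neq j$, we may take $l\neq i,j$ because $n\geq 2$, and we find that $A'_{\hat\imath}\cap A'_{\hat\jmath}=A_{\hat\imath}\cap A_{\hat\jmath}$. This gives (c). The last assertion holds because $b(v)=\delta(v_0,\dots,v_n)$.

The complex $C^\bullet(A)$ is contained in $C^\bullet(A')$ and agrees with it in degrees less than $n-1$. So (b) will follow if every cocycle $f=(f_i)\in C^{n-1}(A')$ lies in $C^{n-1}(A)$. Let $\xi$ be a linear form on $V$, and let $\partial_i$ be the corresponding partial derivative in the variables $V_i$. The derivation $(-1)^i\partial_i-(-1)^j\partial_j$ kills the relations in \eqref{step}, so it acts on $A'_{[n]}$. Applying it to $\delta f=0$ gives $\partial_if_i=\partial_jf_j$. By (c), this common value is a rational number.

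This holds for all $\xi$. Since the characteristic is zero, it follows that $f_i=g_i+v_i$, with $g_i\in A_{\hat\imath}$ and with $v\in V$ independent of $i$. Then $\delta g+b(v)=0$. Taking classes in $H^n(A)$ gives $v=0$.
\end{proof}

Start from the cube $A^0$ of Example \ref{join}, put $A^{r+1}=A^r[b_r]$ for any choice of sections $b_r$, and let $A^\infty=\bigcup_rA^r$.

\begin{thm}\label{limit} For every $\QQ$-algebra $R$, the cube $R\otimes_\QQ A^\infty$ is an affine finite space with ring $R$.
\end{thm}

\begin{proof} By Proposition \ref{kill}, $A^\infty$ is an acyclic finite space and $H^0(A^\infty)=\QQ$. We claim that every non-zero quasi-coherent module on it has a non-zero global section.

Grant this, and let $M$ be quasi-coherent. The kernel of $H^0(M)\otimes_\QQ A^\infty\to M$ has no non-zero sections, so it vanishes. As $H^1(A^\infty)=0$, the same then holds for the cokernel. Thus $M=H^0(M)\otimes_\QQ A^\infty$. A quasi-coherent module on $R\otimes A^\infty$ is one on $A^\infty$ with an action of $R$, and the theorem follows.

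Let us prove the claim. Write $B_k$ for the copy of $B$ at $\{k\}$, and put $E^r_{kl}=A^r_{\{k,l\}}$ and $E_{kl}=A^\infty_{\{k,l\}}$. These are polynomial rings over $B_k\otimes B_l$, so they are free over $B_l$ on bases containing $1$. Let $k,l,m$ be distinct. If $n=2$, then
\[A^r_{\{k,l,m\}}=E^r_{kl}\otimes_{B_l}E^r_{lm}\qquad\text{for all } r.\]
If $n\geq3$, then $E_{kl}=E^0_{kl}$, and $A^\infty_{\{k,l,m\}}$ is a polynomial ring over $E_{kl}\otimes_{B_l}E_{lm}=B^{\otimes3}$. In both cases $E_{km}\subset E_{kl}\otimes_{B_l}E_{lm}$, and these ring extensions are faithfully flat.

Let $M\neq0$ be quasi-coherent, with the injective restrictions
\[\varphi_{kl}\colon M_k\to M_{\{k,l\}}=E_{kl}\otimes_{B_l}M_l .\]
They satisfy $(1\otimes\varphi_{lm})\varphi_{kl}=\varphi_{km}$. Hence, for $x\in M_k$ and any $B_l$-linear map $\lambda\colon E_{kl}\to B_l$,
\begin{equation}\label{content}
\varphi_{lm}(x')=(\lambda\otimes1)\varphi_{km}(x),\qquad\text{where }x'=(\lambda\otimes 1)\varphi_{kl}(x)\in M_l .
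\end{equation}
Choose $k\neq m$ and $0\neq x\in M_k$ such that $\varphi_{km}(x)\in E^r_{km}\otimes M_m$, with $r$ as small as possible. Let $l$ be a third index.

Suppose that $r>0$, so that $n=2$. Denote by $y_{km}$ the variables adjoined to $E^{r-1}_{km}$ in \eqref{step}, for a chosen basis of $V$. Let $c\,y_{km}^\alpha$ be a non-zero term of greatest degree of $\varphi_{km}(x)$, with $c\in E^{r-1}_{km}\otimes M_m$. The variables $y_{km}$ differ from $\pm y_{kl}\pm y_{lm}$ by elements of $A^{r-1}_{[2]}$. So, when we expand $\varphi_{km}(x)$ in the variables $y_{kl}$, the coefficient of $y_{kl}^\alpha$ is
\[\pm c\in E^{r-1}_{kl}\otimes_{B_l} E^{r-1}_{lm}\otimes_{B_m} M_m .\]
Let $\lambda$ take the coefficient of $y_{kl}^\alpha$ and then apply a linear form on $E^{r-1}_{kl}$ that does not kill $c$. By \eqref{content}, $\varphi_{lm}(x')$ is a non-zero element of $E^{r-1}_{lm}\otimes M_m$. This contradicts the choice of $r$.

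Thus $\varphi_{km}(x)\in B_k\otimes_\QQ M_m$. Choose a linear form $\mu\colon B_k\to\QQ$ such that $x_m=(\mu\otimes1)\varphi_{km}(x)$ is non-zero, and extend $\mu\otimes1\colon B_k\otimes B_l\to B_l$ to a map $\lambda$ as above. By \eqref{content}, $x_l=x'$ and $x_m$ agree in $M_{\{l,m\}}$. For $j\neq l,m$, their common image in $M_{\{j,l,m\}}$ lies in
\[(E_{lj}\otimes_{B_j} M_j)\cap(E_{mj}\otimes_{B_j} M_j)=M_j .\]
Call it $x_j$. Two such elements $x_j,x_{j'}$ agree in $M_{\{j,j',l\}}$, hence in $M_{\{j,j'\}}$. So $(x_0,\dots,x_n)$ is a non-zero global section.
\end{proof}

\section{From schemes to finite spaces}\label{schemes}

To repeat the construction \eqref{step} over a scheme, we need the section $b$ to exist globally. This is where the bound on $\cd S$ enters.

\begin{prop}\label{split} Let $S$ be a scheme with affine diagonal and $\U$ a finite affine covering. Let $\V$ be a module that is free of countable rank on each member of $\U$. Let $\Bc$ be a flat quasi-coherent module such that $H^1(S,\F\otimes\Bc)=0$ for every quasi-coherent $\F$. Then every exact sequence of quasi-coherent modules $0\to\Bc\to\mathcal E\to\V\to0$ splits.
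\end{prop}

\begin{proof} The sequence splits on the members of $\U$, so it suffices to prove that $\check H^1(\U,\mathcal Hom(\V,\Bc))=0$. The module $\V$ is a filtered colimit of finitely presented modules \cite[6.9.12]{EGA}. Being countably presented on each member of $\U$, it is the colimit of a sequence $(\V_j)$ of them.

On a member of $\U$, the image of $\V_j$ lies in a finite free direct summand of $\V$, which lifts to some $\V_{j'}$. Hence, for $j'$ large, $\V_j\to\V_{j'}$ factors there through $\V$. It follows that the images of the duals $\V_{j'}^\vee\to\V_j^\vee$ stabilize to a quasi-coherent module $\G_j$. The maps $\G_{j+1}\to\G_j$ are surjective.

As $\Bc$ is flat, $\mathcal Hom(\V_j,\Bc)=\V_j^\vee\otimes\Bc$. So the \v Cech complex of $\mathcal Hom(\V,\Bc)$ is the inverse limit of the surjective system of \v Cech complexes of the $\G_j\otimes\Bc$. Its first cohomology group is therefore an extension of $\varprojlim H^1(S,\G_j\otimes\Bc)=0$ by $\varprojlim^1H^0(S,\G_j\otimes\Bc)$. The latter vanishes as well: the transition maps are surjective, by the hypothesis applied to $\F=\ker(\G_{j+1}\to\G_j)$.
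\end{proof}

\begin{thm}\label{serre} Let $S$ be a quasi-compact and quasi-separated $\QQ$-scheme with an ample family of line bundles. If $n\geq2$ and $\cd S\leq n$, then $S$ has a model on $\Delta_n$.
\end{thm}

\begin{proof} Such a scheme has affine diagonal. By the theorem of Jouanolou and Thomason \cite[Proposition 4.4]{We}, there is a torsor $f\colon Y\to S$ under a vector bundle, with $Y$ affine. Choose a finite affine covering $\U$ such that $f_*\OO_Y$ is of the form $\OO_U\otimes_\QQ B$ on each $U\in\U$, with $B$ a polynomial ring in finitely many variables. For each $U$ fix a sequence of cubes $A^r$ as in Section \ref{cubes}. Their terms have countable dimension over $\QQ$.

We construct cubes of quasi-coherent algebras $\A^0\subset\A^1\subset\cdots$, with compatible isomorphisms $\A^r|_U\simeq\OO_U\otimes_\QQ A^r$. Put $\A^0_I=(f_*\OO_Y)^{\otimes I}$. All the $\A^r_I$ will be affine, by Example \ref{affalg}(1). Given $\A^r$, write $\mathcal C^j=C^j(\A^r)$ and consider the exact sequences
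\[0\to\OO_S\to\mathcal C^0\to\dots\to\mathcal C^{n-1}\to\Bc\to0,\qquad 0\to\Bc\to\A^r_{[n]}\to\V\to0,\]
which define $\Bc$ and $\V$. On each $U$ they come from exact sequences of $\QQ$-vector spaces. So all their terms are free of countable rank on $U$, and they remain exact after tensoring with any quasi-coherent $\F$. Since the $\F\otimes\mathcal C^j$ are acyclic,
\[H^1(S,\F\otimes\Bc)=H^{n+1}(S,\F)=0 .\]
By Proposition \ref{split} there is a section $\beta\colon\V\to\A^r_{[n]}$. Define $\A^{r+1}$ by \eqref{step}, with $\V$ and $\beta$ in place of $V$ and $b$.

On $U$, the map $\beta-1\otimes b_r$ takes values in $\Bc$. Hence it equals $\delta\circ a$ for some $a=(a_i)\colon\V|_U\to\mathcal C^{n-1}|_U$. The substitution $v_i\mapsto v_i+a_i(v)$ is an isomorphism $\A^{r+1}|_U\simeq\OO_U\otimes A^{r+1}$ that extends the previous one.

The union $\A^\infty$ is a cube of affine algebras with stalks $\OO_{S,s}\otimes_\QQ A^\infty$. Theorem \ref{limit} and Proposition \ref{criterion} finish the proof.
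\end{proof}

This proves Theorem 1, since the cohomology of a finite space vanishes above its dimension.

\begin{ejem}\label{veronese} Let $r\geq2$, let $W\subset\PP^N_\CC$ be the second Veronese image of $\PP^r$, and let $S=\PP^N-W$. The maps $H^i(\PP^N,\CC)\to H^i(W,\CC)$ are bijective for $i<r$. For smooth $W$ of dimension $r$, this implies $\cd S\leq N-r-1$, by Ogus \cite{O}. So $S$ has a model of dimension $N-r-1$.

On the other hand, $H^2(\PP^N,\ZZ/2)\to H^2(W,\ZZ/2)$ is zero, so $H^{2N-2}(S(\CC),\ZZ/2)\neq0$ by duality. Let $X$ be the finite space of a locally affine covering of $S$, as in \cite{S}. Affine open subsets of $S$ have no singular cohomology above degree $N$. The Leray spectral sequence of $S(\CC)\to X$ then gives $\dim X\geq N-2$.
\end{ejem}

\section{From compact spaces to finite spaces}\label{compact}

From now on $T$ is a compact metric space.

\subsection{Models of compact spaces}

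\begin{prop}\label{covers} If $\dim T\leq n$, there are continuous surjections $f_k\colon Y_k\to T$ from profinite sets, for $k\in[n]$, such that every $t\in T$ has exactly one preimage in some $Y_k$.
\end{prop}

\begin{proof} We use two classical facts \cite[Chapters II--III]{HW}. The space $T$ is a union of $n+1$ subspaces $T_k$ of dimension at most $0$. For each of them, $T$ has a countable base $(U_j)$ whose boundaries miss $T_k$.

Let $Y_k\subset T\times\{0,1\}^\NN$ consist of the pairs $(t,e)$ such that $t\in\overline{U_j}$ when $e_j=1$, and $t\notin U_j$ when $e_j=0$. It is closed, it maps onto $T$, and it has one point over each point of $T_k$. If $t\neq t'$, some $U_j$ contains $t$ and has $t'\notin\overline{U_j}$. So $Y_k\to\{0,1\}^\NN$ is injective and $Y_k$ is profinite.
\end{proof}

\begin{thm} If $\dim T\leq n$, then $(T,\OO_T)$ has a model on $\Delta_n$ for every sheaf of rings $\OO_T$.
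\end{thm}

\begin{proof} Put $\A_I=\OO_T\otimes_\ZZ\bigotimes_{k\in I}f_{k*}\ZZ$. These algebras are affine by Example \ref{affalg}(2). Let $A$ be the cube of stalks at $t$ and $R=\OO_{T,t}$. The stalk of $f_{k*}\ZZ$ is the ring of continuous functions $f_k^{-1}(t)\to\ZZ$, which is flat over $\ZZ$. So $A$ is a finite space.

Choose $k$ such that $f_k^{-1}(t)$ is a point. Then $A_{\{k\}}=R$ and $A_I=A_{I\cup\{k\}}$. Every quasi-coherent module therefore satisfies $M_I=M_{I\cup\{k\}}=M_{\{k\}}\otimes_RA_I$. The terms of $C^\bullet(M)$ with $I\neq\{k\}$ form the cone of an isomorphism, so $M$ is acyclic and $H^0(M)=M_{\{k\}}$. Hence $A$ is affine with ring $R$, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Uniformly acyclic maps}

By a \emph{map} $\pi\colon X\to T$ from a ringed finite space we mean a compatible family of continuous maps $\pi_p\colon\Spec\OO_p\to T$. For a field $K$ and $t\in T$, let $X(K)_t$ be the set of pairs $(p,x)$, where $x\colon\OO_p\to K$ is a ring morphism with $\pi_p(\ker x)=t$. We order it by
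\[(p,x)\leq(q,y)\quad\text{if}\quad p\leq q\ \text{ and }\ x=y\circ r_{pq}.\]

Chains of a poset will be integral combinations of simplices $v_0<\dots<v_j$. We use the augmented complex, which has the empty simplex in degree $-1$. The \emph{norm} of a chain is the sum of the absolute values of its coefficients.

\begin{defn}\label{uniform} The map $\pi$ is \emph{uniformly acyclic} if there is a function $\kappa\colon\NN\to\NN$ with the following property. For every field $K$ of characteristic zero, every $t\in T$ and every cycle $z$ of $X(K)_t$ of norm at most $m$, there is an extension $L$ of $K$ such that $z$ bounds a chain of $X(L)_t$ of norm at most $\kappa(m)$.
\end{defn}

We recall from \cite[Lectures I--II]{Sch} what is needed about condensed abelian groups. Exactness is tested on the extremally disconnected sets $E$. These are the projective compact Hausdorff spaces, and $\beta\NN$ is one of them. On such sets, $\ZZ[Y]$ is the sheafification, for finite clopen partitions, of the presheaf of free abelian groups on the continuous maps $E\to Y$. In a diagram $(Y_p)$, the maps go from $Y_q$ to $Y_p$ for $p\leq q$.

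\begin{prop} In Theorem 2, $(1)\Rightarrow(3)\Rightarrow(2)$.
\end{prop}

\begin{proof} $(1)\Rightarrow(3)$. For $I\in\Delta_n$, let $Y_I$ be the fibre product over $T$ of the sets $Y_k$, $k\in I$, of Proposition \ref{covers}. At $E$, the complex of presheaves is a direct sum over the maps $g\colon E\to T$. The summand for $g$ is the augmented chain complex of the poset of faces of the join $L_0*\dots*L_n$, where $L_k\neq\emptyset$ is the set of lifts of $g$ to $Y_k$.

A cycle is supported on a join of finite non-empty subsets $L'_k\subset L_k$. Let $E_k$ be the closed set on which all members of $L'_k$ agree. The $E_k$ cover $E$, so by projectivity they are refined by a finite clopen partition. On each part, one of the $L'_k$ becomes a single point. The join becomes a cone, and the cycle bounds.

$(3)\Rightarrow(2)$. Let $\OO_p$ be the ring of continuous functions $Y_p\to\ZZ$. The restrictions induce isomorphisms on local rings, so we obtain a finite space $X$ with a map to $T$. The poset $X(K)_t$ consists of the points of the $Y_p$ over $t$, whatever $K$ is. A simplex of type $p_0<\dots<p_j$ is a point of $Y_{p_j}$.

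Suppose that no value $\kappa(m)$ works for some $m$. Then there are cycles $z_i$ of norm at most $m$, over points $t_i$, such that $z_i$ bounds no chain of norm at most $i$. Write each $z_i$ as a signed sum of at most $m$ simplices. Passing to a subsequence, we may assume that the signs, the types and the coincidences among faces do not depend on $i$. The sequences of simplices and the sequence $(t_i)$ extend to $\beta\NN$, and define a cycle there.

By (3), on each member of a finite clopen partition this cycle bounds a finite combination of continuous maps. Evaluating at $i$ and keeping the simplices over $t_i$, we obtain fillings of the $z_i$ of bounded norm. This is a contradiction.
\end{proof}

\section{From finite spaces to covering dimension}\label{converse}

Let $X$ be a ringed finite space of dimension at most $n$, and let $\pi\colon X\to T$ be uniformly acyclic, with function $\kappa$. We shall prove that $\dim T\leq n$, which completes Theorem 2. Closed balls in $T$ are denoted by $B(t,\varepsilon)$.

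\subsection{Approximation}

A \emph{stage} $A$ is a family of finitely generated subrings $A_p\subset\OO_p$ with $r_{pq}(A_p)\subset A_q$. The stages form a directed set with union $\OO$. For a closed subset $D\subset T$, let $J_p(D)\subset\OO_p$ be the radical ideal of $\pi_p^{-1}(D)$.

Let $P(A,D)$ be the poset of pairs $(p,x)$, where $x\colon A_p\to\CC$ is a ring morphism vanishing on $A_p\cap J_p(D)$, ordered as before. It has dimension at most $n$ and grows with $D$. If $A\subset A'$, restriction gives a map $P(A',D)\to P(A,D)$, which does not increase norms of chains.

\begin{prop}\label{separate} For every $\varepsilon>0$ there is a stage $A$ such that $P(A,D)\cap P(A,D')=\emptyset$ whenever $d(D,D')\geq\varepsilon$.
\end{prop}

\begin{proof} Take a finite covering of $T$ by closed sets of diameter less than $\varepsilon/2$. Whenever $F,F'$ are unions of its members with $F\cap F'=\emptyset$, write $1=a+a'$ in each $\OO_p$, with $a\in J_p(F)$ and $a'\in J_p(F')$. Let $A$ contain these finitely many elements. If $d(D,D')\geq\varepsilon$, there is such a pair with $D\subset F$ and $D'\subset F'$, and no ring morphism to $\CC$ kills both $a$ and $a'$.
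\end{proof}

\begin{prop}\label{fill} Given a stage $A$, an integer $m$ and $\varepsilon>0$, there are a stage $A'\supset A$ and $0<\delta\leq\varepsilon$ with the following property. For every $t$, the restriction of any cycle of $P(A',B(t,\delta))$ of norm at most $m$ bounds a chain of $P(A,B(t,\varepsilon))$ of norm at most $\kappa(m)$.
\end{prop}

\begin{proof} Otherwise, for each pair $\lambda=(A',\delta)$ there is a counterexample $(t_\lambda,z_\lambda)$. The pairs form a directed set, with $A'$ increasing and $\delta$ decreasing. Choose an ultrafilter containing its tails. Let $K$ be the corresponding ultrapower of $\CC$, which is algebraically closed, and let $t=\lim t_\lambda$.

Write each $z_\lambda$ as a signed sum of at most $m$ simplices. The signs, the types and the coincidences among faces are the same for almost all $\lambda$. A family $(p,x_\lambda)$ of corresponding vertices defines a ring morphism $x\colon\OO_p\to K$, because each element of $\OO_p$ lies in almost all stages. It kills $J_p(N)$ for every closed neighbourhood $N$ of $t$, so $(p,x)\in X(K)_t$. We obtain a cycle $z$ of $X(K)_t$ of norm at most $m$. Over some extension $L$, it bounds a chain of norm at most $\kappa(m)$.

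Put $D=B(t,\varepsilon/2)$. The restriction of $z$ to $A$ thus bounds a chain of norm at most $\kappa(m)$ whose vertices are $L$-valued points of the rings $A_p/(A_p\cap J_p(D))$. These rings are finitely presented over $\ZZ$, so this is an existential first order statement about the finitely many coordinates of the vertices of $z$. By the Nullstellensatz it holds over $K$. By the theorem of \L o\'s, it holds over $\CC$ for almost all $z_\lambda$. But $D\subset B(t_\lambda,\varepsilon)$ for almost all $\lambda$, a contradiction.
\end{proof}

Given a finite open covering $(U_i)$ of $T$, call a tuple $\sigma=(i_0,\dots,i_j)$ \emph{admissible} if $U_{i_0}\cap\dots\cap U_{i_j}\neq\emptyset$. Repetitions are allowed. We write $d_l\sigma$ for the tuple obtained by omitting the $l$-th entry, and $\partial\sigma=\sum(-1)^ld_l\sigma$.

\begin{prop}\label{chain} There is a constant $C$ with the following property. For every $\varepsilon>0$ there are a finite open covering $(U_i)$, a poset $P$ of dimension at most $n$, subsets $Z_v\subset T$ of diameter at most $5\varepsilon$ for $v\in P$, and $j$-chains $\tau(\sigma)$ of $P$ for all admissible $\sigma=(i_0,\dots,i_j)$ with $-1\leq j\leq n+1$, such that:
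\begin{enumerate}
\item[(a)] $\tau(\emptyset)$ is the empty simplex and $\partial\tau(\sigma)=\tau(\partial\sigma)$;
\item[(b)] $\tau(\sigma)$ has norm at most $C$, and it is zero if $j=n+1$;
\item[(c)] $U_{i_0}\subset Z_v$ for every vertex $v$ of $\tau(\sigma)$.
\end{enumerate}
\end{prop}

\begin{proof} Put $m_{-1}=1$ and $m_j=\kappa((j+1)m_{j-1})$ for $0\leq j\leq n+1$. Let $C$ be the greatest of these numbers.

Let $\varepsilon_{n+1}=\varepsilon$, and let $A^{n+1}$ be given by Proposition \ref{separate}. For $j=n+1,\dots,0$, apply Proposition \ref{fill} to $A^j$, $(j+1)m_{j-1}$ and $\varepsilon_j$, and call the result $(A^{j-1},3\varepsilon_{j-1})$. Cover $T$ by finitely many open balls $U_i$ of radius $\varepsilon_{-1}$, with centres $t_i$.

We define $\tau(\sigma)$ by induction on $j$, as a chain of $P(A^j,B(t_{i_0},\varepsilon_j))$ of norm at most $m_j$. Centres of intersecting balls are at distance at most $2\varepsilon_{-1}$. So $\tau(\partial\sigma)$ is a cycle of $P(A^{j-1},B(t_{i_0},3\varepsilon_{j-1}))$, of norm at most $(j+1)m_{j-1}$. We take for $\tau(\sigma)$ the filling given by Proposition \ref{fill}.

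Finally, restrict all these chains to $P=P(A^{n+1},T)$, which has no simplices of dimension $n+1$, and put
\[Z_v=\{t\in T: v\in P(A^{n+1},B(t,2\varepsilon))\}.\]
Then (a), (b) and (c) hold. The bound on the diameter follows from the choice of $A^{n+1}$.
\end{proof}

\subsection{The dimension bound}

What matters in Proposition \ref{chain} is that $C$ does not depend on $\varepsilon$.

\begin{thm}\label{finite} The space $T$ has finite covering dimension.
\end{thm}

\begin{proof} Fix $\varepsilon$ and take the data of Proposition \ref{chain}. For an admissible tuple $\sigma$ with $n+1$ entries, let $V(\sigma)$ be the set of vertices of the chains $\tau(\sigma')$, where $\sigma'$ runs over the subtuples of $\sigma$. Then
\[|V(\sigma)|\leq M:=2^{n+1}(n+1)C .\]

We first show, by the argument of Sperner's lemma, that every admissible $\sigma$ with $n+2$ entries satisfies
\begin{equation}\label{sperner}
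V(d_0\sigma)\cap\dots\cap V(d_{n+1}\sigma)\neq\emptyset .
\end{equation}
If not, choose for each $v\in P$ an index $\ell(v)\in[n+1]$ with $v\notin V(d_{\ell(v)}\sigma)$. For $F\subset[n+1]$, let $\sigma_F$ be the corresponding subtuple. If $v$ is a vertex of $\tau(\sigma_F)$, then $\ell(v)\in F$, because otherwise $\sigma_F$ would be a subtuple of $d_{\ell(v)}\sigma$. So $F\mapsto\ell_*\tau(\sigma_F)$ is an endomorphism of the augmented oriented chain complex of the simplex $[n+1]$ that sends each face to a multiple of itself. It is the identity in degree $-1$, hence in all degrees, by induction. But it is zero in degree $n+1$. This proves \eqref{sperner}.

Let $(\psi_i)$ be a partition of unity subordinate to $(U_i)$. For $t\in T$, choose the entries of a tuple independently, taking $i$ with probability $\psi_i(t)$. Such a tuple is admissible. Let $w_v(t)$ be the probability that $v\in V(\sigma)$, for a tuple $\sigma$ with $n+1$ entries. The functions $w_v$ are continuous, all but finitely many are zero, and $\sum_vw_v\leq M$. By (c), $w_v$ vanishes outside $Z_v$.

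We now use the Loomis--Whitney inequality \cite{LW}, in the form given in \cite{F}. It says that if $\Omega$ is a probability space and $G_0,\dots,G_{n+1}\subset\Omega^{n+1}$ are events, then
\[\Pr\{\sigma\in\Omega^{n+2}: d_l\sigma\in G_l\text{ for all }l\}\leq\prod_l\Pr(G_l)^{1/(n+1)} .\]
Take all the $G_l$ equal to the event $v\in V(\cdot)$, and sum over $v$. By \eqref{sperner},
\[1\leq\sum_vw_v(t)^{(n+2)/(n+1)}\leq M\max_vw_v(t)^{1/(n+1)} .\]
Hence the open sets $W_v=\{t:w_v(t)>\frac12M^{-n-1}\}$ cover $T$. They have diameter at most $5\varepsilon$, and each point lies in fewer than $2M^{n+2}$ of them. Since $M$ does not depend on $\varepsilon$, we get $\dim T<2M^{n+2}$.
\end{proof}

\begin{thm} The covering dimension of $T$ is at most $n$.
\end{thm}

\begin{proof} Alexandroff's theorem \cite[\S1]{D} says that a finite-dimensional compact metric space $T$ has dimension at most $n$ if $\check H^{n+1}(T,D;\ZZ)=0$ for every closed $D\subset T$. By Theorem \ref{finite}, it suffices to prove this vanishing. We use Alexander--Spanier cochains. A class is represented by a function $c\colon T^{n+2}\to\ZZ$ such that, for some $\eta>0$, the function $c\circ\partial$ vanishes on tuples of diameter less than $\eta$, and $c$ vanishes on such tuples in $D$.

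Take the data of Proposition \ref{chain} with $11\varepsilon<\eta$. Choose $0<\rho\leq\varepsilon$ and indices $\iota(t)$ such that $B(t,\rho)\subset U_{\iota(t)}$ for all $t$. Call a tuple of points \emph{small} if its diameter is at most $\rho$. Then $\iota$ takes small tuples to admissible ones. For each $v$ with $Z_v\neq\emptyset$ choose $g(v)\in Z_v$, and choose it in $D$ whenever possible. We obtain a chain map $\theta=g_*\tau\iota_*$ from small tuples to tuples of points, in degrees at most $n+1$. It preserves the augmentation and is zero in degree $n+1$.

Let $N(t)$ be $B(t,5\varepsilon)\cap D$ if $t\in D$, and $B(t,5\varepsilon)$ otherwise. For a small tuple $\sigma$, let $N(\sigma)$ be the union of the $N(t)$ over its entries. By (c), both $\sigma$ and $\theta(\sigma)$ have their entries in $N(\sigma)$. The complex of all tuples in a non-empty set is acyclic. So the acyclic carrier theorem gives chains $h(\sigma)$, with entries in $N(\sigma)$, such that
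\[\sigma-\theta(\sigma)=\partial h(\sigma)+h(\partial\sigma).\]
The set $N(\sigma)$ has diameter less than $\eta$, and it lies in $D$ if $\sigma$ does. Therefore $c(\sigma)=(c\circ h)(\partial\sigma)$ for every small $\sigma$ with $n+2$ entries, and $c\circ h$ vanishes on small tuples in $D$. The class of $c$ is zero.
\end{proof}

\begin{rem} Flatness of the restrictions of $X$ was not used in this section. In particular, Dranishnikov's compactum receives no uniformly acyclic map from any ringed finite space, although its cohomological dimension is finite. We do not know whether this remains true if the bound $\kappa$ is dropped from Definition \ref{uniform}.
\end{rem}

\end{document}
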